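\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\Cay{\mathrm{Cay}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\sa{\mathrm{sa}}
\newcommand\RR{\mathbb{R}}
\newcommand\KK{\mathbb{K}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\calB{\mathcal{B}}
\newcommand\calF{\mathcal{F}}
\newcommand\calM{\mathcal{M}}
\newcommand\calS{\mathcal{S}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title[Sharp asymptotic stability of Cayley graphs]{Sharp asymptotic stability of Cayley graphs on finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

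\begin{abstract}
A graph $\Gamma$ is stable if $\Aut(\Gamma\times K_2)=\Aut(\Gamma)\times C_2$, and a Cayley graph on a finite group $G$ is a most rigid representation (MRR) if no Cayley graph on $G$ has fewer automorphisms. Xia, Zhang and Zheng showed that, on an abelian group of order $r$ and exponent greater than $2$, the proportion of Cayley graphs that are not stable MRRs is at most $2^{-r^{1/2-o(1)}}$. We prove that this proportion is at most $2^{-r/32+o(r)}$ for every group of order $r$, and that the proportion of unstable Cayley graphs is at most $2^{-r/16+o(r)}$. This settles a conjecture of Xia. For abelian groups, the constants $1/32$ and $1/16$ improve to $1/16$ and $1/8$. All four constants are best possible. The proofs do not use the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of order $r\geq2$. Each inverse-closed subset $S$ of $G$ defines a \emph{Cayley graph} $\Cay(G,S)$, whose vertices are the elements of $G$ and in which $x$ is joined to $y$ when $yx^{-1}\in S$. We allow $1\in S$, which puts a loop at every vertex. The permutations that are automorphisms of all these graphs form the group
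\[
A(G)=\{\alpha\in\Sym(G)\mid (gx)^\alpha\in\{gx^\alpha,g^{-1}x^\alpha\}\text{ for all }g,x\in G\}.
\]
It contains the right regular representation $R(G)$, and was determined by Byrne, Donner and Sibley~\cite{BDS2013}. In particular, $A(G)=R(G)$ unless $G$ is generalized dicyclic or abelian of exponent greater than $2$, and $A(G)=R(G)\rtimes\la\iota\ra$ for abelian $G$, where $\iota$ is the inversion. A Cayley graph on $G$ with as few automorphisms as possible is a \emph{most rigid representation} (MRR) of $G$, and one with automorphism group $R(G)$ is a \emph{graphical regular representation} (GRR). Almost all Cayley graphs are MRRs. This is due to Dobson, Spiga and Verret~\cite{DSV2016} for abelian groups, to Morris, Spiga and Verret~\cite{MSV2015} for generalized dicyclic groups, and to Xia and Zheng~\cite{XZ2023} for the other groups.

The \emph{standard double cover} of a graph $\Gamma$ is $D(\Gamma)=\Gamma\times K_2$. Its automorphism group contains $\Aut(\Gamma)\times C_2$, and following Maru\v si\v c, Scapellato and Zagaglia Salvi~\cite{MSZ1989}, we call $\Gamma$ \emph{stable} when the two groups are equal. Wilson~\cite{W2008} gave several constructions of unstable graphs. Morris~\cite{M2021} determined the stable Cayley graphs on abelian groups of odd order, but for even order the problem is open already for cyclic groups. The following asymptotic conjecture was posed by Xia in 2024.

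\begin{conjecture}[{\cite[Conjecture~1.1]{XZZ2026}}]\label{conj}
As $r\to\infty$, the graph $\Cay(G,S)$ is stable for a proportion $1-o(1)$ of the inverse-closed subsets $S$ of $G$.
\end{conjecture}

Xia, Zhang and Zheng~\cite{XZZ2026} confirmed the conjecture for abelian groups. Their main theorem says that, if $G$ is abelian of exponent greater than $2$ and $\delta\in(0,1/2)$ is fixed, then
\begin{equation}\label{eqGood}
\Aut(D(\Cay(G,S)))=A(G)\times C_2
\end{equation}
fails for a proportion at most $2^{-r^\delta/25+O(\log^2r)}$ of the inverse-closed subsets $S$. Exponent $2$ is covered by the work of Gan, Spiga and Xia~\cite{GSX2025} on Haar graphs. Note that~\eqref{eqGood} forces $\Aut(\Cay(G,S))=A(G)$, and so makes $\Cay(G,S)$ a stable MRR.

Two related results have appeared since. Bychawski, Hujdurovi\'c, Mitrovi\'c and Verret~\cite{BHMV2026} proved that almost all graphs are stable. Su and Xia~\cite{SX2026} proved, using the classification of finite simple groups, that a proportion at most $2^{-n/24+o(n)}$ of the vertex-transitive graphs of order $n$ are not Cayley graphs. Neither statement concerns the Cayley graphs of a prescribed group.

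Here we prove Conjecture~\ref{conj} for all finite groups, and we find the best uniform exponential rates. Let
\[
f(r)=9(r\log_2r)^{3/4},
\]
so that $f(r)=o(r)$. Our main theorem is the following.

\begin{theorem}\label{thmMain}
Let $G$ be a group of order $r\geq2$. The proportion of inverse-closed subsets $S\subseteq G$ for which~\eqref{eqGood} fails is at most $2^{-r/32+f(r)}$, and is at most $2^{-r/16+f(r)}$ if $G$ is abelian. In particular, the same bounds hold for the proportion of $S$ such that $\Cay(G,S)$ is not a stable MRR.
\end{theorem}

Theorem~\ref{thmMain} also improves the estimates for MRRs, where double covers play no role. The bound on the exceptional proportion is $2^{-r/24+O(\log^2r)}$ in~\cite{DSV2016}, and is subexponential in~\cite{XZ2023}. The latter can now be replaced as follows.

\begin{corollary}\label{corGRR}
If a group $G$ of order $r\geq2$ is neither generalized dicyclic nor abelian of exponent greater than $2$, then $\Cay(G,S)$ is a stable GRR for a proportion at least $1-2^{-r/32+f(r)}$ of the inverse-closed subsets $S\subseteq G$.
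\end{corollary}

If only stability is required, then both constants double.

\begin{theorem}\label{thmStable}
Let $G$ be a group of order $r\geq2$. The proportion of inverse-closed subsets $S\subseteq G$ such that $\Cay(G,S)$ is unstable is at most $2^{-r/16+f(r)}$, and is at most $2^{-r/8+f(r)}$ if $G$ is abelian.
\end{theorem}

None of the constants in these three statements can be increased. Below, $D_8$ and $Q_8$ are the dihedral and quaternion groups of order $8$.

\begin{theorem}\label{thmSharp}
Let $m$ be a positive integer, and write $r=|G|$.
\begin{enumerate}[\rm(a)]
\item The proportion of inverse-closed $S\subseteq G$ with $\Aut(\Cay(G,S))\neq A(G)$ is at least $2^{-r/32}$ for $G=D_8\times C_2^m\times C_4$, and at least $2^{-r/16}$ for $G=C_4\times C_2^m\times C_4$.
\item The proportion of inverse-closed $S\subseteq G$ with $\Cay(G,S)$ unstable is at least $2^{-r/16}$ for $G=Q_8\times C_2^m$, and at least $2^{-r/8}$ for $G=C_{8m}$.
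\end{enumerate}
\end{theorem}

Exactly half of the inverse-closed subsets avoid the identity, so forbidding loops at most doubles our upper bounds. They also carry over to \emph{unlabeled} Cayley graphs on $G$, that is, to isomorphism classes.

\begin{theorem}\label{thmIso}
For sufficiently large $r$, the bounds of Theorems~$\ref{thmMain}$ and~$\ref{thmStable}$ hold for the corresponding proportions of unlabeled Cayley graphs on $G$, with $f(r)$ replaced by $f(r)+(\log_2r)^2+3\log_2r+1$.
\end{theorem}

The proof in~\cite{XZZ2026} rests on the structure of permutation groups with an abelian regular subgroup. We show instead that an automorphism of the double cover can usually be reconstructed from its values on a few vertices together with a small sample of $S$. This leaves only $2^{o(r)}$ permutations to consider, and each can be treated on its own. The use of a random set to distinguish vertices goes back to Babai~\cite{B1981}; what makes it applicable here is that the connection set is sampled as well.

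Section~\ref{sec2} fixes notation and collects lemmas on groups and algebras. Section~\ref{sec3} contains the sampling argument, which reduces the problem to a single permutation. Three types of permutations arise, and Section~\ref{sec4} treats them in turn. The theorems above are deduced in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

Throughout, $G$ is a group of order $r\geq2$, and $\calS$ is the set of its inverse-closed subsets. An \emph{inverse pair} is a set $\{g,g^{-1}\}$, possibly of size $1$. If $c(G)$ is the number of inverse pairs, then $|\calS|=2^{c(G)}$. We write $U-V$ for set difference and $U\triangle V$ for symmetric difference. A group of order $n$ has a generating set of size at most $\log_2n$, and has at most $2^{(\log_2n)^2}$ subgroups.

The graph $D(\Cay(G,S))$ has vertex set $G\times\ZZ_2$. We put $x^+=(x,0)$ and $x^-=(x,1)$, extend this notation to subsets, and call $G^+$ and $G^-$ the \emph{sides}. Thus $x^+$ is adjacent to $y^-$ exactly when $yx^{-1}\in S$. For $\alpha,\beta\in\Sym(G)$, let $(\alpha,\beta)$ be the permutation given by $x^+\mapsto(x^\alpha)^+$ and $y^-\mapsto(y^\beta)^-$. For $K\leq\Sym(G)$, the group $K\times C_2$ is generated by the $(\alpha,\alpha)$ with $\alpha\in K$ and the involution $\sigma$ exchanging each $x^+$ with $x^-$. For $\pi\in\Sym(G\times\ZZ_2)$, let
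\[
\calS_\pi=\{S\in\calS\mid\pi\in\Aut(D(\Cay(G,S)))\}\ \text{ and }\ \rho(\pi)=|\calS_\pi|/|\calS|.
\]
Since $\sigma$ is always an automorphism, $\calS_{\pi\sigma}=\calS_\pi$ and $\calS_{(\alpha,\beta)}=\calS_{(\beta,\alpha)}$.

A set $S\in\calS$ belongs to $\calS_{(\alpha,\beta)}$ if and only if
\begin{equation}\label{eqPair}
yx^{-1}\in S\iff y^\beta(x^\alpha)^{-1}\in S\qquad\text{for all }x,y\in G.
\end{equation}
Accordingly, define the \emph{$(\alpha,\beta)$-classes} to be the classes of the smallest equivalence relation on $G$ such that $x\sim x^{-1}$ and $yx^{-1}\sim y^\beta(x^\alpha)^{-1}$ for all $x,y\in G$. Let $d(\alpha,\beta)$ be $c(G)$ minus the number of these classes. As $\calS_{(\alpha,\beta)}$ consists of the unions of classes,
\begin{equation}\label{eqRho}
\rho(\alpha,\beta)=2^{-d(\alpha,\beta)}.
\end{equation}

For $\phi\in\Aut(G)$, let $I(\phi)=\{g\in G\mid g^\phi=g^{-1}\}$. The next lemma is classical.

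\begin{lemma}\label{lmInv}
Let $\phi\in\Aut(G)$, let $I=I(\phi)$, and let $L\leq G$.
\begin{enumerate}[\rm(a)]
\item If $x$, $y$ and $xy$ lie in $I$, then $xy=yx$.
\item If $L$ is abelian, then $I\cap L$ is a subgroup. Otherwise, $|I\cap L|\leq3|L|/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $y^{-1}x^{-1}=(xy)^\phi=x^{-1}y^{-1}$. The first assertion of (b) is immediate. Suppose $|I\cap L|>3|L|/4$. For $x\in I\cap L$, more than half of the $y\in L$ satisfy $y,xy\in I$, so $x$ is central in $L$ by (a). Since $I\cap L$ generates $L$, the group $L$ is abelian.
\end{proof}

A permutation of $G$ is \emph{affine} if it has the form $g\mapsto bg^\phi$ with $b\in G$ and $\phi\in\Aut(G)$.

\begin{lemma}\label{lmAffine}
Let $\psi$ be affine, let $E=\{g\in G\mid g^\psi\neq g^{-1}\}$, and let $L\leq G$.
\begin{enumerate}[\rm(a)]
\item Either $E=\varnothing$ or $|E|\geq r/4$.
\item Either $E\subseteq L$ or $|E-L|\geq r/8$.
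\end{enumerate}
\end{lemma}

\begin{proof}
Write $g^\psi=bg^\phi$. For $x\in G-E$, let $\phi_x$ be the automorphism $u\mapsto x^{-1}u^\phi x$. Since $(xu)^\psi=x^{-1}u^\phi$, we have
\begin{equation}\label{eqShift}
G-E=xI(\phi_x).
\end{equation}
Each left coset of $L$ lies in $E$ or has a representative $x\notin E$. So Lemma~\ref{lmInv}(b) gives the following. If $L$ is nonabelian, then $E$ contains at least a quarter of every left coset of $L$. If $L$ is abelian, then $E$ contains at least half of every left coset that it meets. Taking $L=G$ proves (a).

For (b), suppose that $0<|E-L|<r/8$, and let $n=|G:L|\geq2$. If $L$ were nonabelian, then $|E-L|\geq(r-|L|)/4\geq r/8$. So $L$ is abelian, and $r/(2n)\leq|E-L|$ gives $n\geq5$. By (a) we have $|L|>r/8$. Hence
\[
n\in\{5,6,7\}\ \text{ and }\ |E|<r/5+r/8<r/3.
\]
Fix $x\notin E$ and let $I=I(\phi_x)$. Then $2r/3<|I|<r$, so $I$ generates $G$ but is not a subgroup. Therefore $G$ is nonabelian, and $I$ contains noncommuting elements $y_1$ and $y_2$. By Lemma~\ref{lmInv}(a), the centralizer $Y_i$ of $y_i$ contains $I\cap y_i^{-1}I$, which has more than $r/3$ elements. Thus $Y_1$ and $Y_2$ are distinct subgroups of index $2$. Their intersection has index $4$, which does not divide $n$, so we may assume $L\not\leq Y_1$.

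By Lemma~\ref{lmInv}(a) again, left multiplication by $y_1$ maps $I-Y_1$ into $(G-Y_1)-I$. Hence at least $r/4$ elements of $G-Y_1$ lie outside $I$, and by~\eqref{eqShift} the coset $x(G-Y_1)$ of $Y_1$ contains at least $r/4$ elements of $E$. This coset contains only $|L|/2\leq r/10$ elements of $L$. So $|E-L|\geq r/4-r/10>r/8$, a contradiction.
\end{proof}

By a \emph{$*$-algebra} we mean an algebra $B$ of linear operators on a finite-dimensional real inner product space that contains the identity and is closed under the adjoint map $*$. Its space of self-adjoint elements is denoted by $B_\sa$, and all dimensions are over $\RR$. We use the standard structure theorem (see~\cite{L2003}, for example): $B$ is isomorphic to a direct sum of matrix algebras $M_n(\KK)$ with $\KK\in\{\RR,\mathbb{C},\mathbb{H}\}$, in such a way that $*$ becomes the conjugate transpose.

\begin{lemma}\label{lmStar}
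Let $B$ be a $*$-algebra.
\begin{enumerate}[\rm(a)]
\item $\dim B_\sa\geq\frac14\dim B$, and $\dim B_\sa\geq\frac12\dim B$ if $B$ is commutative.
\item If $\theta$ is an automorphism of the real algebra $B$ with $\theta^2=1$, then its fixed subalgebra has dimension at least $\frac12\dim B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\dim M_n(\KK)_\sa=n+\binom n2\dim\KK\geq\frac14n^2\dim\KK$, and the only commutative summands are $\RR$ and $\mathbb{C}$. This gives (a).

Part (b) says that $\theta$ has nonnegative trace. The algebra $B\otimes_\RR\mathbb{C}$ is a direct sum of full complex matrix algebras, which $\theta$ permutes. A summand that is moved contributes $0$ to the trace. On any other summand, $\theta$ is conjugation by a matrix $w$, which can be scaled so that $w^2=1$. The contribution is then $(\operatorname{tr}w)^2\geq0$.
\end{proof}

\section{Reduction of the proof}\label{sec3}

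For $K\leq\Sym(G)$, let
\begin{align*}
\calB_K&=\{S\in\calS\mid\Aut(D(\Cay(G,S)))\not\leq K\times C_2\},\\
\rho_K&=\max\{\rho(\pi)\mid\pi\in\Sym(G\times\ZZ_2)-(K\times C_2)\}.
\end{align*}
Thus $\calB_{A(G)}$ consists of the sets for which~\eqref{eqGood} fails, and $\calB_{\Sym(G)}$ of the sets that give unstable graphs. We shall see that, for every group $G$, the proportion $|\calB_K|/|\calS|$ equals $\rho_K$ up to a factor $2^{f(r)}$.

In this section, let
\[
\ell=\log_2r,\qquad s=(r\ell)^{3/4},\qquad t=2s/\ell.
\]
Then $f(r)=9s$. If $f(r)<r$, then $r>9^4\ell^3$, whence $\ell>12$ and $s>9^3\ell^3$. Call $S\in\calS$ \emph{separated} if $|S\triangle Sg|\geq t$ for all $g\in G-\{1\}$, and let
\[
\calF=\{\beta\in\Sym(G)\mid\calS_{(\alpha,\beta)}\text{ contains a separated set for some }\alpha\in\Sym(G)\}.
\]

\begin{lemma}\label{lmSample}
If $f(r)<r$, then $|\calF|\leq2^{4s+3}$.
\end{lemma}

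\begin{proof}
For each $\beta\in\calF$, fix $\alpha=\alpha(\beta)$ and a separated set $S=S(\beta)$ satisfying~\eqref{eqPair}. Write $1_S$ for the indicator function of $S$, and for $y,z\in G$ let
\[
\Delta_\beta(y,z)=\{x\in G\mid 1_S(yx^{-1})\neq1_S(z(x^\alpha)^{-1})\}.
\]
If $z=w^\beta$, then~\eqref{eqPair} and $S=S^{-1}$ give $\Delta_\beta(y,z)=Sy\triangle Sw$. So $\Delta_\beta(y,z)$ is empty if $z=y^\beta$, and has at least $t$ elements otherwise.

Say that a triple $T=(T_0,T_1,T_2)$ of subsets of $G$ \emph{resolves} $\beta$ if, for all $y,z\in G$ with $z\neq y^\beta$, some $x\in\Delta_\beta(y,z)$ satisfies
\begin{equation}\label{eqTest}
x\in T_0,\qquad yx^{-1}\in T_1,\qquad z(x^\alpha)^{-1}\in T_2.
\end{equation}
In this case $y^\beta$ is the only $z$ such that $1_S(yx^{-1})=1_S(z(x^\alpha)^{-1})$ for every $x$ satisfying~\eqref{eqTest}. Given $T$, this description of $\beta$ involves only
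\[
\alpha|_{T_0},\qquad S\cap T_1,\qquad S\cap T_2.
\]
Hence a fixed triple $T$ resolves at most $2^{\|T\|}$ members of $\calF$, where $\|T\|=\ell|T_0|+|T_1|+|T_2|$.

Let $p=s/r<1$. Choose $T$ at random by putting each element of $G$ into $T_0$, $T_1$ and $T_2$ with probabilities $p/\ell$, $p$ and $p$, all $3r$ choices being independent. Fix $\beta\in\calF$ and $y,z\in G$ with $z\neq y^\beta$. Each of the three expressions in~\eqref{eqTest} is an injective function of $x$, so the events~\eqref{eqTest} for distinct $x$ are mutually independent. The probability that none of them occurs for $x\in\Delta_\beta(y,z)$ is at most
\[
(1-p^3/\ell)^t\leq e^{-p^3t/\ell}=e^{-2\ell}.
\]
Thus $T$ fails to resolve $\beta$ with probability at most $r^2e^{-2\ell}=(2/e)^{2\ell}<1/8$. Also $\|T\|$ has mean $3s$, so Markov's inequality gives $\|T\|\leq4s$ with probability at least $1/4$.

Consequently, for each $\beta\in\calF$, with probability at least $1/8$ the triple $T$ resolves $\beta$ and has $\|T\|\leq4s$. By averaging, some triple with $\|T\|\leq4s$ resolves at least $|\calF|/8$ members of $\calF$. Therefore $|\calF|/8\leq2^{4s}$.
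\end{proof}

\begin{proposition}\label{propReduce}
For every $K\leq\Sym(G)$, we have $\rho_K\leq|\calB_K|/|\calS|\leq2^{f(r)}\rho_K$.
\end{proposition}

\begin{proof}
The set $\calB_K$ is the union of the $\calS_\pi$ with $\pi\notin K\times C_2$, which gives the lower bound. Every $\calS_\pi$ contains the empty set, so $\rho_K\geq2^{-r}$, and for the upper bound we may assume $f(r)<r$. We cover $\calB_K$ by the families
\begin{align*}
\calS_1&=\{S\in\calS\mid S\text{ is not separated}\},\\
\calS_2&=\{S\in\calS-\calS_1\mid D(\Cay(G,S))\text{ is disconnected}\},\\
\calS_3&=\calB_K-(\calS_1\cup\calS_2).
\end{align*}

Under symmetric difference, $\calS$ is a vector space over $\mathbb{F}_2$. For $g\neq1$, the map $S\mapsto S\triangle Sg$ from $\calS$ to the power set of $G$ is linear. If $S$ lies in its kernel, then $1^+$ and $g^+$ have the same neighbors, so their transposition is an automorphism of $D(\Cay(G,S))$. This transposition is not in $K\times C_2$. Hence the kernel, and with it every fiber, has size at most $\rho_K|\calS|$. As $G$ has at most $r^{t+1}$ subsets of size less than $t$, summing over $g$ gives
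\[
|\calS_1|\leq r^{t+2}\rho_K|\calS|=2^{2s+2\ell}\rho_K|\calS|.
\]

For each proper subgroup $Y$ of $G\times\ZZ_2$ that meets $G^-$, fix $y\in Y\cap G^-$, and let $\pi_Y$ act as right multiplication by $y$ on $Y$ and as the identity elsewhere. It changes the side of some but not all vertices, so $\pi_Y\notin K\times C_2$. If $S\in\calS_2$, then $S\neq\varnothing$, and the component of $1^+$ in $D(\Cay(G,S))=\Cay(G\times\ZZ_2,S^-)$ is such a subgroup $Y$. Then $S\in\calS_{\pi_Y}$, and so
\[
|\calS_2|\leq2^{(\ell+1)^2}\rho_K|\calS|.
\]

If $S\in\calS_3$, then the double cover is connected, so each of its automorphisms preserves or exchanges the sides. Multiplying by $\sigma$ if necessary, we find an automorphism $(\alpha,\beta)\notin K\times C_2$. Since $S$ is separated and $\calS_{(\alpha,\beta)}=\calS_{(\beta,\alpha)}$, both $\alpha$ and $\beta$ lie in $\calF$. By Lemma~\ref{lmSample},
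\[
|\calS_3|\leq2^{8s+6}\rho_K|\calS|.
\]
As $s>9^3\ell^3$, the three bounds add up to at most $2^{9s}\rho_K|\calS|$.
\end{proof}

\section{Bounding the three proportions}\label{sec4}

Up to multiplication by $\sigma$, a permutation of $G\times\ZZ_2$ is of one of three types: it fails to preserve the partition $\{G^+,G^-\}$, or it is $(\alpha,\beta)$ with $\alpha\neq\beta$, or it is $(\alpha,\alpha)$. We estimate $\rho$ for each type.

\subsection{Bounding $\rho(\pi)$ when $\pi$ mixes the sides}

\begin{proposition}\label{propMix}
If $\pi$ does not preserve the partition $\{G^+,G^-\}$, then $\rho(\pi)\leq2^{-r/4}$.
\end{proposition}

\begin{proof}
Color a vertex red if $\pi$ changes its side, and blue otherwise. Both colors occur. Some vertex differs in color from at least $r/2$ vertices of the other side. Indeed, this is clear if both sides are monochromatic, and otherwise we can choose the vertex in a side carrying both colors. For $S\in\calS_\pi$, adjacent vertices of $D(\Cay(G,S))$ have the same color. Hence every $S\in\calS_\pi$ avoids a fixed set of at least $r/2$ elements, and so a fixed set of at least $r/4$ inverse pairs.
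\end{proof}

\subsection{Bounding $\rho(\alpha,\beta)$ for $\alpha\neq\beta$}

Fix distinct $\alpha,\beta\in\Sym(G)$. Let $\eta=1/2$ if $G$ is abelian, and $\eta=1/4$ otherwise. We show that $d(\alpha,\beta)\geq\eta r/4$ by counting dimensions in the group algebra.

Let $V=\RR G$, with the inner product for which $G$ is an orthonormal basis. In this subsection, linear operators are written on the left. We identify $a=\sum a_gg\in\RR G$ with left multiplication by $a$ on $V$. Then $\la ax,y\ra=a_{yx^{-1}}$ for $x,y\in G$, and $\RR G$ is a $*$-algebra with $g^*=g^{-1}$. It consists of the operators that commute with all right multiplications.

Let $J$ be the space of all $a\in\RR G$ whose coefficients are constant on each $(\alpha,\beta)$-class. Then $J\subseteq(\RR G)_\sa$ and
\begin{equation}\label{eqCodim}
d(\alpha,\beta)=\dim(\RR G)_\sa-\dim J.
\end{equation}
Let $\calM$ be the space of operators $M$ on $V$ such that $Ma=-aM$ for all $a\in J$. It is closed under adjoints and under composition with right multiplications. Define orthogonal operators $P$ and $Q$ by $Px=x^\alpha$ and $Qx=x^\beta$ for $x\in G$. For $a\in J$ we have $\la aPx,Qy\ra=\la ax,y\ra$, that is, $Q^{-1}aP=a$. Taking adjoints gives $P^{-1}aQ=a$. Thus $aP=Qa$ and $aQ=Pa$, so that
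\begin{equation}\label{eqPQ}
P-Q\in\calM.
\end{equation}

Write $1=e_1+\dots+e_k$, where the $e_i\in\RR G$ are nonzero self-adjoint idempotents commuting with $J$, where $e_ie_j=0$ for $i\neq j$, and where $k$ is as large as possible. Let
\[
V_i=e_iV,\qquad B_i=e_i(\RR G)e_i,\qquad J_i=Je_i.
\]
Then $V_i$ is a right ideal, $B_i$ is a $*$-algebra on $V_i$, and $J_i\subseteq(B_i)_\sa$.

\begin{lemma}\label{lmBlock}
For each $i$, the following hold.
\begin{enumerate}[\rm(a)]
\item Every element of $(B_i)_\sa$ that commutes with $J_i$ is a real multiple of $e_i$. In particular, $B_i$ is a single matrix algebra $M_n(\KK)$.
\item If $Z\subseteq V_i$ is a right ideal with $JZ\subseteq Z$, then $Z=0$ or $Z=V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectral projections on $V_i$ of an element as in (a) are polynomials in that element. So they lie in $B_i$ and commute with $J$, and by the maximality of $k$ there is only one of them. Applying this to the identity of a simple summand of $B_i$ gives the rest of (a).

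In (b), the space $Z^\perp$ is also a $J$-invariant right ideal. Hence the orthogonal projection onto $Z$ lies in $\RR G$ and commutes with $J$. It belongs to $B_i$ because $Z\subseteq V_i$, so it is $0$ or $e_i$ by (a).
\end{proof}

Form a graph on $\{1,\dots,k\}$, with loops allowed, by joining $i$ and $j$ when $e_jMe_i\neq0$ for some $M\in\calM$. This relation is symmetric because $\calM$ is closed under adjoints. Call $i$ \emph{active} if it is joined to some index, possibly to itself.

\begin{lemma}\label{lmActive}
The sum of $\dim V_i$ over the active indices $i$ is at least $r/2$.
\end{lemma}

\begin{proof}
Let $Z$ be the sum of the $V_i$ with $i$ not active. Every member of $\calM$ vanishes on $Z$, and by~\eqref{eqPQ} this includes $(P-Q)^*$. Choose $x\in G$ such that $u=x^\alpha(x^\beta)^{-1}\neq1$. Then $Z$ is orthogonal to $x^\alpha-x^\beta$. Being a right ideal, it is orthogonal to $ug-g$ for all $g\in G$. So the coefficients of each element of $Z$ are constant on the right cosets of $\la u\ra$, and $\dim Z\leq r/2$.
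\end{proof}

\begin{lemma}\label{lmComponent}
Let $\Omega$ be a connected component consisting of active indices, and let $e_\Omega=\sum_{i\in\Omega}e_i$. Then
\[
\sum_{i\in\Omega}\dim(B_i)_\sa-\dim Je_\Omega\geq\frac\eta2\sum_{i\in\Omega}\dim B_i.
\]
\end{lemma}

\begin{proof}
\textsf{Case 1}: $|\Omega|\geq2$. Let $i,j\in\Omega$ be joined, and let
\[
Z=\{v\in V_i\mid e_jMv=0\text{ for all }M\in\calM\}.
\]
This is a right ideal, since $\calM$ is closed under composition with right multiplications, and $Z\neq V_i$. For $a\in J$, $M\in\calM$ and $v\in V_i$ we have
\[
e_jMav=-ae_jMv.
\]
This shows first that $JZ\subseteq Z$, so that $Z=0$ by Lemma~\ref{lmBlock}(b). It also shows that $ae_j=0$ implies $aV_i\subseteq Z$, and hence $ae_i=0$. As $\Omega$ is connected, the map $Je_\Omega\to J_j$ given by multiplication by $e_j$ is therefore injective for every $j\in\Omega$. Thus $\dim Je_\Omega\leq\frac12\sum_{j\in\Omega}\dim(B_j)_\sa$, and Lemma~\ref{lmStar}(a) gives the result.

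\textsf{Case 2}: $\Omega=\{i\}$. Then $e_iMe_i\neq0$ for some $M\in\calM$, so some nonzero operator on $V_i$ anticommutes with $J_i$. Identify $B_i$ with $M_n(\KK)$, acting on the column space $U=\KK^n$ with its standard real inner product. As a left $B_i$-module, $V_i$ is a direct sum of copies of $U$. Taking a nonzero block of our operator, we see that the space $\Phi$ of real linear operators on $U$ anticommuting with $J_i$ is nonzero.

Let $\Lambda$ be the set of right multiplications on $U$ by the elements of $\varnothing$, $\{\mathbf i\}$ or $\{\mathbf i,\mathbf j\}$, according as $\KK$ is $\RR$, $\mathbb{C}$ or $\mathbb{H}$. The members of $\Lambda$ are orthogonal operators with square $-1$, distinct members anticommute, and $B_i$ is the centralizer of $\Lambda$ among the real linear operators on $U$. It follows that the adjoint map and the conjugations by members of $\Lambda$ are commuting linear maps on $\Phi$, each with square $1$. Let $\varphi\in\Phi$ be a common eigenvector. Then
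\[
\varphi^*=\pm\varphi\ \text{ and }\ \varphi\lambda=\pm\lambda\varphi\ \text{ for each }\lambda\in\Lambda.
\]
The operator $\varphi^2=\pm\varphi^*\varphi$ is nonzero and self-adjoint, and it commutes with $\Lambda$ and with $J_i$. By Lemma~\ref{lmBlock}(a), it is a nonzero real scalar. So conjugation by $\varphi$ induces an automorphism $\theta$ of $B_i$ with $\theta^2=1$.

The fixed subalgebra $C$ of $\theta$ is a $*$-algebra, as $\varphi^*=\pm\varphi$, and is commutative if $G$ is abelian. Since $\theta$ acts as $-1$ on $J_i$, we have $C_\sa\cap J_i=0$. Both parts of Lemma~\ref{lmStar} now give
\[
\dim(B_i)_\sa-\dim J_i\geq\dim C_\sa\geq\eta\dim C\geq\frac\eta2\dim B_i.\qedhere
\]
\end{proof}

\begin{proposition}\label{propTwo}
If $\alpha\neq\beta$, then $\rho(\alpha,\beta)\leq2^{-r/16}$. If in addition $G$ is abelian, then $\rho(\alpha,\beta)\leq2^{-r/8}$.
\end{proposition}

\begin{proof}
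We have $\RR G=\bigoplus_{i,j}e_i(\RR G)e_j$, and $*$ exchanges the summands indexed by $(i,j)$ and $(j,i)$. Hence
\[
\dim(\RR G)_\sa=\sum_{i=1}^k\Big(\dim(B_i)_\sa+\frac12(\dim V_i-\dim B_i)\Big).
\]
On the other hand, $J$ is contained in the sum of the spaces $Je_\Omega$ from Lemma~\ref{lmComponent} and the spaces $(B_i)_\sa$ with $i$ not active. By~\eqref{eqCodim} and Lemmas~\ref{lmComponent} and~\ref{lmActive},
\[
d(\alpha,\beta)\geq\sum_{i\text{ active}}\Big(\frac\eta2\dim B_i+\frac12(\dim V_i-\dim B_i)\Big)\geq\frac\eta2\sum_{i\text{ active}}\dim V_i\geq\frac{\eta r}4.
\]
Now apply~\eqref{eqRho}.
\end{proof}

\subsection{Bounding $\rho(\alpha,\alpha)$}

The closest earlier estimate here is Spiga's bound $2^{-r/96}$ in~\cite{S2024}, for groups with $A(G)=R(G)$. We follow his route, which passes through groups whose suborbits have length at most $2$, and obtain the best constant from Lemma~\ref{lmAffine}.

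Fix $W\in\calS$, and let
\[
X=\{\alpha\in\Sym(G)\mid(wx)^\alpha\in\{wx^\alpha,w^{-1}x^\alpha\}\text{ for all }w\in W\text{ and }x\in G\}.
\]
This is the intersection of the groups $\Aut(\Cay(G,\{w,w^{-1}\}))$ over $w\in W$, so it is a group containing $A(G)$. Write $X_x$ for the stabilizer of $x\in G$, let $H=X_1$, and let $L$ be the set of fixed points of $H$. Since $X_x=H^{R(x)}$, the set $R(L)$ is the normalizer of $H$ in $R(G)$. Thus $L\leq G$, and $X_x=X_y$ if and only if $Lx=Ly$.

For $\alpha\in X$ and $x\in G$, the element $R(x)\alpha R(x^\alpha)^{-1}$ of $H$ sends $g$ to $(gx)^\alpha(x^\alpha)^{-1}$. Therefore
\begin{equation}\label{eqCriterion}
X=A(G)\quad\text{provided that}\quad g^H\subseteq\{g,g^{-1}\}\text{ for all }g\in G.
\end{equation}
The inclusion in~\eqref{eqCriterion} holds for $g\in W$ by definition. For arbitrary $g\in G$ and $v\in W\cap Wg$, the element $u=gv^{-1}$ lies in $W$, and so
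\begin{equation}\label{eqFour}
g^H\subseteq\{uv,\ u^{-1}v,\ uv^{-1},\ u^{-1}v^{-1}\}.
\end{equation}

\begin{lemma}\label{lmAbelian}
If $G$ is abelian and $|W|>3r/4$, then $X=A(G)$.
\end{lemma}

\begin{proof}
Suppose that $y=g^h\notin\{g,g^{-1}\}$ for some $g\in G$ and $h\in H$. By~\eqref{eqFour}, each of the more than $r/2$ elements $v\in W\cap Wg$ satisfies $v^2\in\{gy,gy^{-1}\}$, and neither $gy$ nor $gy^{-1}$ is the identity. The squares form a subgroup, of order $n$ say, and each has $r/n$ square roots. It follows that $n=3$ and that $gy$ and $gy^{-1}$ are the two nonidentity squares. Their product is $1$ and they are distinct, so $g^2=1$ and $y^2\neq1$. But the same reasoning applies to $y$ and $h^{-1}$ in place of $g$ and $h$, and gives $y^2=1$. This contradiction and~\eqref{eqCriterion} prove the lemma.
\end{proof}

The next lemma is a special case of the main theorem of~\cite{S2024}, and the one after it is a form of a theorem of Bergman and Lenstra~\cite{BL1989}. Both have short proofs in our setting, which we include.

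\begin{lemma}\label{lmSuborbit}
If $|W|>7r/8$, then every orbit of $H$ has length at most $2$.
\end{lemma}

\begin{proof}
Let $g\in G$, and note that $|W\cap Wg|>3r/4$. Take any $v\in W\cap Wg$, and put $u=gv^{-1}$. The $X_v$-orbits of $g=uv$ and $1=v^{-1}v$ lie in $\{g,u^{-1}v\}$ and $\{1,v^2\}$, respectively. So $X_g\cap X_v$ and $X_1\cap X_v$ have index at most $2$ in $X_v$, and their intersection has index dividing $4$. As $|X_v|=|X_1|$, the length $|g^H|=|X_1:X_1\cap X_g|$ divides $4$.

Suppose that $|g^H|=4$. Then $X_1\cap X_v$ and $X_g\cap X_v$ are distinct subgroups of index $2$ in $X_v$, so they generate $X_v$, and each contains $X_1\cap X_g$ with index $2$. Consequently,
\[
X_1\cap X_v=\{h\in X_1\mid g^h\in\{g,u^{-1}v\}\},\qquad
X_g\cap X_v=\{h\in X_g\mid 1^h\in\{1,v^2\}\}.
\]
Since $v^2=(uv^{-1})^{-1}g$, the ordered pair $(u^{-1}v,uv^{-1})$ determines $X_v$, and hence the coset $Lv$. By~\eqref{eqFour}, its entries are distinct elements of the $3$-element set $g^H-\{g\}$. Thus $W\cap Wg$ meets at most $6$ right cosets of $L$, and $|L|>r/8$. However, each $x\in Lg$ has $X_x=X_g$ and so $|x^H|=4$, which gives $x\notin W$. This contradicts $|G-W|<r/8$.
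\end{proof}

\begin{lemma}\label{lmBL}
Suppose that $|H|>2$ and that every orbit of $H$ has length at most $2$. Then $|H|\leq2^{|G:L|-1}$, and $G$ has a central involution $z$ such that $g^H\subseteq\{g,zg\}$ for all $g\in G$.
\end{lemma}

\begin{proof}
The point stabilizers in $X$ are elementary abelian $2$-groups, and any two distinct ones meet in a subgroup of index $2$ in each. The intersection of all of them is trivial. As $|H|>2$, there are stabilizers $H_1\neq H_2$ and a stabilizer $H_3$ not containing $H_1\cap H_2$. The three pairwise intersections of these groups are then distinct. Each $H_i$ is the product of two of the intersections, and any two of the intersections lie in a common $H_i$ and so commute. Hence $N=H_1H_2$ is an abelian group of order $2|H|$ containing $H_3$.

Any other stabilizer meets $H_1$, $H_2$ and $H_3$ in subgroups of order $|H|/2$. These are not all equal, since $|H_1\cap H_2\cap H_3|<|H|/2$, so they generate that stabilizer. Thus $N$ is generated by all the stabilizers, and $N\trianglelefteq X$. The stabilizers are $|G:L|$ subgroups of index $2$ in $N$ with trivial intersection, whence $|N|\leq2^{|G:L|}$. Finally, $N=X_g(N\cap R(G))$ for every $g\in G$. So $N\cap R(G)$ is a normal subgroup $\la R(z)\ra$ of $R(G)$ of order $2$. Then $z$ is central and $g^H\subseteq g^N=\{g,zg\}$.
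\end{proof}

\begin{lemma}\label{lmRigid}
If $|W|>7r/8$, then $X=A(G)$. Moreover, $|A(G)|\leq8r$.
\end{lemma}

\begin{proof}
If $|H|\leq2$, then $R(G)\trianglelefteq X$, so $H\leq\Aut(G)$, and we let $\psi$ be a generator of $H$. If $|H|>2$, then Lemmas~\ref{lmSuborbit} and~\ref{lmBL} provide an involution $z$, and we let $\psi$ be the map $g\mapsto zg$. In both cases $\psi$ is affine, and for each $g\notin L$ the orbit $g^H$ consists of the two distinct points $g$ and $g^\psi$.

Let $E=\{g\in G\mid g^\psi\neq g^{-1}\}$. If $g\in E-L$, then $g^H\not\subseteq\{g,g^{-1}\}$, and so $g\notin W$. Hence $|E-L|<r/8$, and Lemma~\ref{lmAffine}(b) yields $E\subseteq L$. Thus $g^H\subseteq\{g,g^{-1}\}$ for all $g$, and $X=A(G)$ by~\eqref{eqCriterion}.

For the last assertion, take $W=G$. If $|H|>2$, then $1\in E$, so $|L|\geq|E|\geq r/4$ by Lemma~\ref{lmAffine}(a), and $|H|\leq8$ by Lemma~\ref{lmBL}.
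\end{proof}

\begin{proposition}\label{propOne}
If $\alpha\in\Sym(G)-A(G)$, then $\rho(\alpha,\alpha)\leq2^{-r/32}$. If in addition $G$ is abelian, then $\rho(\alpha,\alpha)\leq2^{-r/16}$.
\end{proposition}

\begin{proof}
Let $W$ be the union of those $(\alpha,\alpha)$-classes that consist of a single inverse pair. For $w\in W$ and $x\in G$, the element $(wx)^\alpha(x^\alpha)^{-1}$ lies in the class $\{w,w^{-1}\}$. So $\alpha\in X$, and $X\neq A(G)$. By Lemmas~\ref{lmRigid} and~\ref{lmAbelian}, we have $|G-W|\geq r/8$, and $|G-W|\geq r/4$ if $G$ is abelian.

A class consisting of $j\geq2$ inverse pairs contributes $j-1$ to $d(\alpha,\alpha)$ and has at most $2j\leq4(j-1)$ elements. Hence $d(\alpha,\alpha)\geq|G-W|/4$, and the result follows from~\eqref{eqRho}.
\end{proof}

\section{Proof of the main results}\label{sec5}

\subsection{Proof of Theorems~\ref{thmMain} and~\ref{thmStable} and the corollary}

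\begin{proof}[Proof of Theorems~$\ref{thmMain}$ and~$\ref{thmStable}$]
Let $\pi\notin\Sym(G)\times C_2$. Either $\pi$ does not preserve $\{G^+,G^-\}$, or one of $\pi$ and $\pi\sigma$ is $(\alpha,\beta)$ with $\alpha\neq\beta$. By Propositions~\ref{propMix} and~\ref{propTwo}, we have $\rho_{\Sym(G)}\leq2^{-r/16}$, and $\rho_{\Sym(G)}\leq2^{-r/8}$ if $G$ is abelian. Proposition~\ref{propReduce} with $K=\Sym(G)$ gives Theorem~\ref{thmStable}.

The remaining permutations outside $A(G)\times C_2$ are $(\alpha,\alpha)$ and $(\alpha,\alpha)\sigma$ with $\alpha\notin A(G)$. Adding Proposition~\ref{propOne}, we obtain $\rho_{A(G)}\leq2^{-r/32}$, and $\rho_{A(G)}\leq2^{-r/16}$ if $G$ is abelian. Proposition~\ref{propReduce} with $K=A(G)$ gives Theorem~\ref{thmMain}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{corGRR}$]
For these groups $A(G)=R(G)$ by~\cite{BDS2013}, so~\eqref{eqGood} says that $\Cay(G,S)$ is a stable GRR.
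\end{proof}

\subsection{Proof of Theorem~\ref{thmSharp}}

If an involution on the set of inverse pairs is a product of $j$ disjoint transpositions, then it preserves a proportion $2^{-j}$ of the members of $\calS$. We use this in both parts. For cyclic groups, the construction in part (b) is Wilson's~\cite{W2008}.

\begin{proof}[Proof of Theorem~$\ref{thmSharp}$]
(a) Write $G=F\times C_4$, where $F$ is $D_8\times C_2^m$ or $C_4\times C_2^m$, and let $\phi$ be the automorphism $(x,y)\mapsto(x,y^{-1})$. It moves the inverse pair containing $(x,y)$ exactly when $x^2\neq1$ and $y^2\neq1$. There are $r/8$ such elements in the first group and $r/4$ in the second, all lying in inverse pairs of size $2$. So $\phi\notin A(G)$, and $\phi$ induces $r/32$ or $r/16$ transpositions of inverse pairs, respectively. Whenever $S^\phi=S$, we have $\phi\in\Aut(\Cay(G,S))$.

(b) Let $N$ be the subgroup $Q_8\times C_2^{m-1}$ or $C_{4m}$ of index $2$ in $G$, and let $z$ be the involution of $Q_8$ or of $C_{4m}$, respectively. Let $\alpha$ fix $N$ pointwise and multiply each element of $G-N$ by $z$, and let $\beta=\alpha R(z)\neq\alpha$. Then $y^\beta(x^\alpha)^{-1}$ equals $yx^{-1}z$ if $yx^{-1}\in N$, and equals $yx^{-1}$ otherwise. By~\eqref{eqPair}, the graph $\Cay(G,S)$ is therefore unstable whenever $(S\cap N)z=S\cap N$.

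Multiplication by $z$ permutes the inverse pairs in $N$, and fixes $\{g,g^{-1}\}$ exactly when $g^2=z$. In the first group, the pairs moved are the $r/8$ singletons in the center of $N$, which gives $r/16$ transpositions. In the second, exactly one of the $r/4+1$ inverse pairs in $N$ is fixed, which gives $r/8$ transpositions.
\end{proof}

\subsection{Proof of Theorem~\ref{thmIso}}

As in~\cite{XZZ2026}, we bound the number of connection sets that give the same stable MRR up to isomorphism.

\begin{proof}[Proof of Theorem~$\ref{thmIso}$]
Let $S$ satisfy~\eqref{eqGood}, and suppose that $\Cay(G,S')\cong\Cay(G,S)$ with $S'\in\calS$. By vertex-transitivity, there is an isomorphism $\varphi$ from the first graph to the second that fixes $1$. Then $g\mapsto\varphi^{-1}R(g)\varphi$ is a homomorphism from $G$ to $\Aut(\Cay(G,S))=A(G)$. It determines $\varphi$, because $\varphi^{-1}R(g)\varphi$ sends $1$ to $g^\varphi$, and so it determines $S'=S^{\varphi^{-1}}$. By Lemma~\ref{lmRigid}, there are at most $(8r)^{\log_2r}$ such homomorphisms.

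For sufficiently large $r$, Theorem~\ref{thmMain} shows that at least half of the members of $\calS$ satisfy~\eqref{eqGood}. Hence there are at least $\frac12|\calS|(8r)^{-\log_2r}$ unlabeled Cayley graphs on $G$. For $K=A(G)$ or $K=\Sym(G)$, at most $|\calB_K|$ of them have a connection set in $\calB_K$. Their proportion is therefore at most
\[
2^{(\log_2r)^2+3\log_2r+1}\cdot|\calB_K|/|\calS|,
\]
and Theorems~\ref{thmMain} and~\ref{thmStable} give the stated bounds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1981}
L.~Babai, On the order of uniprimitive permutation groups, \textit{Ann. of Math. (2)}, {\bf 113} (1981), 553--568.

\bibitem{BL1989}
G.~M.~Bergman and H.~W.~Lenstra, Jr., Subgroups close to normal subgroups, \textit{J. Algebra}, {\bf 127} (1989), 80--97.

\bibitem{BHMV2026}
B.~Bychawski, A.~Hujdurovi\'c, \DJ.~Mitrovi\'c and G.~Verret, Asymptotical results on the automorphism groups of canonical double cover of graphs, arXiv:2610.30373.

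\bibitem{BDS2013}
D.~P.~Byrne, M.~J.~Donner and T.~Q.~Sibley, Groups of graphs of groups, \textit{Beitr. Algebra Geom.}, {\bf 54} (2013), 323--332.

\bibitem{DSV2016}
E.~Dobson, P.~Spiga and G.~Verret, Cayley graphs on abelian groups, \textit{Combinatorica}, {\bf 36} (2016), 371--393.

\bibitem{GSX2025}
Y.~Gan, P.~Spiga and B.~Xia, Asymptotic enumeration of Haar graphical representations, \textit{Combinatorica}, {\bf 45} (2025), Paper No.~51.

\bibitem{L2003}
B.~Li, \textit{Real operator algebras}, World Scientific, River Edge, NJ, 2003.

\bibitem{MSZ1989}
D.~Maru\v si\v c, R.~Scapellato and N.~Zagaglia Salvi, A characterization of particular symmetric $(0,1)$ matrices, \textit{Linear Algebra Appl.}, {\bf 119} (1989), 153--162.

\bibitem{M2021}
D.~W.~Morris, On automorphisms of direct products of Cayley graphs on abelian groups, \textit{Electron. J. Combin.}, {\bf 28} (2021), Paper No.~3.5.

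\bibitem{MSV2015}
J.~Morris, P.~Spiga and G.~Verret, Automorphisms of Cayley graphs on generalised dicyclic groups, \textit{European J. Combin.}, {\bf 43} (2015), 68--81.

\bibitem{S2024}
P.~Spiga, Finite transitive groups having many suborbits of cardinality at most two and an application to the enumeration of Cayley graphs, \textit{Canad. J. Math.}, {\bf 76} (2024); arXiv:2109.13882.

\bibitem{SX2026}
N.~Su and B.~Xia, Almost all vertex-transitive graphs and digraphs are Cayley, arXiv:2611.23641.

\bibitem{W2008}
S.~Wilson, Unexpected symmetries in unstable graphs, \textit{J. Combin. Theory Ser. B}, {\bf 98} (2008), 359--383.

\bibitem{XZZ2026}
B.~Xia, Z.~Zhang and S.~Zheng, Asymptotic stability of Cayley graphs on abelian groups, arXiv:2601.20214.

\bibitem{XZ2023}
B.~Xia and S.~Zheng, Asymptotic enumeration of graphical regular representations, \textit{Proc. Lond. Math. Soc. (3)}, {\bf 127} (2023), 1424--1450.

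\end{thebibliography}
\end{document}
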